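\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmkk}[pro]{Remark}
\newtheorem{rmkks}[pro]{Remarks}

\newcommand{\del}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\title[Connected sums of weakly m-small knots]{Heegaard genus of the connected sum of weakly m-small knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}
\keywords{Knots, connected sum, Heegaard genus, tunnel number, meridional surfaces}

\begin{document}

\begin{abstract}
Kobayashi and Rieck proved that the Heegaard genus of knot exteriors fails to be additive on a connected sum of m-small knots exactly when some proper subsum admits a primitive meridian. We prove the same criterion, with an exact formula for the genus, for non-trivial knots having no essential meridional surface that is planar or of genus less than the tunnel number. This bound is sharp for every tunnel number $t\ge2$. In $S^3$ it can be lowered by one, and the theorem covers all tunnel number one knots. We also find the largest class of knots in $S^3$ that contains the trefoil and obeys the formula, and we give a criterion valid for all knots in $S^3$.
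\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a connected sum $K=\#_{i=1}^nK_i$ of knots in closed orientable 3-manifolds $M_i$, with exteriors $X=E(K)$ and $X_i=E(K_i)$. The Heegaard genera satisfy $g(X)\le\sum_{i=1}^n g(X_i)$. We ask when, and by how much, this inequality is strict. The tunnel number is denoted by $t(K)=g(E(K))-1$, and the answer is expressed through the following invariants.

\begin{dfn}\label{dfn:pos}
For $b\ge1$, an \emph{$(h,b)$ position} of a knot $K\subset M$ is a genus $h$ Heegaard splitting of $M$ in which each handlebody meets $K$ in $b$ simultaneously boundary parallel arcs. An \emph{$(h,0)$ position} is a genus $h$ Heegaard splitting of $E(K)$. Let $g_b(K)$ be the least $h$ for which $K$ has an $(h,b)$ position. We say that $K$ admits a \emph{primitive meridian} if $g_1(K)<g_0(K)$.
\end{dfn}

\noindent By \cite[Proposition 2.1]{M3} this agrees with the usual definition by a disk and a vertical annulus. If $K_1$ or $K_2$ admits a primitive meridian then $g(E(K_1\#K_2))<g(X_1)+g(X_2)$. Morimoto \cite{M3} conjectured the converse in $S^3$ and proved it there for \emph{m-small} knots, those with no essential meridional surface. Kobayashi and Rieck extended his result:

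\begin{thm}[{\cite[Theorem 1.4]{KR1}}]\label{thm:KR}
For m-small knots $K_1,\dots,K_n$, the inequality $g(X)\le\sum g(X_i)$ is strict if and only if $\#_{i\in I}K_i$ admits a primitive meridian for some non-empty proper subset $I\subset\{1,\dots,n\}$.
\end{thm}

\noindent Some hypothesis is needed, since Morimoto's Conjecture is false \cite{KR3}, even for prime knots \cite{LQ}. We show that only surfaces of low genus cause trouble.

\begin{dfn}\label{dfn:wms}
Let $\gamma(K)$ be the least genus of a connected essential meridional surface in $E(K)$, with $\gamma(K)=\infty$ if there is none. A non-trivial knot $K\subset M$ is \emph{weakly m-small} if $\gamma(K)\ge1$ and either
\begin{enumerate}
\item[(a)] $\gamma(K)\ge t(K)$, or
\item[(b)] $\gamma(K)\ge t(K)-1$ and $M$ contains no closed incompressible surface of positive genus (for instance, $M=S^3$).
\end{enumerate}
\end{dfn}

\noindent Our main result is:

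\begin{thm}\label{thm:main}
Let $K_1,\dots,K_n$ $(n\ge2)$ be weakly m-small knots in closed orientable 3-manifolds. Then for every $b\ge0$,
\begin{equation}\label{eq:formula}
g_b(\#_{i=1}^nK_i)=\min\Big\{\sum_{i=1}^n g_{b_i}(K_i)\ :\ b_i\ge0,\ \sum_{i=1}^n b_i=b+n-1\Big\}.
\end{equation}
In particular, $b=0$ gives $g(X)$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $g(X)<\sum_{i=1}^n g(X_i)$.
\item[(ii)] For some non-empty proper subset $I\subset\{1,\dots,n\}$, the knot $\#_{i\in I}K_i$ admits a primitive meridian.
\item[(iii)] Some $K_i$ has a $(t(K_i),n-1)$ position.
\end{enumerate}
\end{thm}

\noindent By Gordon and Reid \cite{GR}, a tunnel number one knot in $S^3$ has no essential planar meridional surface. Therefore:

\begin{cor}\label{cor:t1}
Theorem~\ref{thm:main} applies to all tunnel number one knots in $S^3$, and to all tunnel number two knots in $S^3$ without essential tangle decompositions. In particular, for a sum of $n\ge2$ tunnel number one knots in $S^3$, $g(X)<2n$ if and only if some summand has a $(1,n-1)$ position.
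\end{cor}

\noindent Condition (a) cannot be weakened for any tunnel number $t\ge2$:

\begin{thm}\label{thm:sharp}
For every $t\ge2$ there are a knot $K$ in a closed orientable 3-manifold, with $t(K)=t$ and $\gamma(K)=t-1$, and a tunnel number one knot $K'\subset S^3$, such that neither admits a primitive meridian and yet $g(E(K\#K'))<g(E(K))+g(E(K'))$.
\end{thm}

We can also describe the exact range of \eqref{eq:formula}. Call $K\subset M$ \emph{ordinary} if $E(K)$ is irreducible and every sphere in $M$ separates. All knots in $S^3$ are ordinary. Let $T$ be a trefoil.

\begin{thm}\label{thm:test}
Let $K_1,\dots,K_n$ be non-trivial ordinary knots. Suppose that for each $i$, formula \eqref{eq:formula} holds for $K_i,T,\dots,T$, for any number of trefoils and all $b\ge0$. Then all conclusions of Theorem~\ref{thm:main} hold for $K_1,\dots,K_n$.
\end{thm}

\noindent Thus the knots that pass this test form the largest class of non-trivial ordinary knots that contains $T$ and obeys \eqref{eq:formula}. For ordinary knots outside this class, Section~\ref{sec:compl} still gives a necessary and sufficient condition for (i), of which a primitive meridian is the simplest instance.

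\begin{rmkks}\label{rmk:intro}
\begin{enumerate}
\item A trivial knot admits a primitive meridian, so (i)--(iii) all hold when a summand is trivial. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:KR}.
\item We claim no novelty for m-small summands. For these, \eqref{eq:formula} is in essence contained in Kobayashi and Rieck's computation of the growth rate of the tunnel number \cite{KR4}. Taylor and Tomova \cite{TT2} prove a corresponding lower bound for knots that are small and m-small. For two tunnel number one knots in $S^3$ the equivalence of (i) and (ii) is due to Morimoto \cite{M1}; see also Saito \cite{Sa}.
\item The arguments of \cite{KR1,KR3} tolerate essential surfaces whose Euler characteristic is below a threshold, but that threshold tends to $-\infty$ with $n$. Definition~\ref{dfn:wms} involves neither $n$ nor the other summands. It admits, for example, Eudave-Mu\~noz's tunnel number one knots \cite{EM}, which have essential meridional surfaces of any prescribed positive genus and any prescribed even number of boundary components.
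\item Morimoto's knots with $t(K)=t(K\#T)=2$ \cite{M2} violate \eqref{eq:formula}, so the condition on tangle decompositions in Corollary~\ref{cor:t1} is needed. We do not know whether the bound in (b) is sharp in $S^3$ when $t(K)\ge3$.
\end{enumerate}
\end{rmkks}

Here is an outline of the proof of Theorem~\ref{thm:main}. We enlarge the class of $(h,b)$ positions to handle decompositions of the pair $(M,K)$, in which $b$ may be negative. This gives invariants $\bar g_b(K)\le g_b(K)$. They are a reindexing of Taylor and Tomova's net extent, and the additivity theorem of \cite{TT2} says that they satisfy an analogue of \eqref{eq:formula}. The problem is to compare $\bar g_b$ with $g_b$. The only obstruction to sorting the handles by index is a strand of $K$ that runs from a 2-handle up to a 1-handle. Our main tool, the Low Genus Surface Theorem (Theorem~\ref{thm:low}), uses such a strand to produce a surface forbidden by Definition~\ref{dfn:wms}. The same strand can be removed by tying a trefoil in it, and this leads to Theorem~\ref{thm:test}.

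\section{Background}\label{sec:background}

Manifolds and surfaces are compact and orientable. Knots and their ambient manifolds are oriented. A knot is \emph{trivial} if it bounds a disk. A connected surface is \emph{essential} if it is incompressible, not boundary parallel, and not a sphere bounding a ball. It is \emph{meridional} if its boundary is non-empty and consists of meridians. The points in which a surface in $M$ meets $K$ are called \emph{punctures}.

For $b<0$ put $g_b(K)=g_0(K)-b$. An $(h,b)$ position can be perturbed to an $(h,b+1)$ position, and if $b\ge1$ it can be tubed along a bridge to give an $(h+1,b-1)$ position. Hence for all integers $b,c$,
\begin{equation}\label{eq:lip}
g_b(K)\le g_c(K)+\max\{0,c-b\}.
\end{equation}

Sums and summands of ordinary knots are ordinary. A non-trivial ordinary knot has a unique prime factorization \cite{Mi}.

\begin{lem}\label{lem:ordinary}
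A weakly m-small knot is ordinary.
\end{lem}

\begin{proof}
There is no meridional disk, so meridional annuli are incompressible. If $E(K)$ is reducible then $E(K)=E(K')\#N$, with $K'$ non-trivial and $N\ne S^3$ closed. The meridional annulus cutting off $(S^1\times D^2)\#N$ is then essential, contrary to $\gamma(K)\ge1$. So $E(K)$ is irreducible. A non-separating sphere with the fewest punctures would now give an essential planar meridional surface.
\end{proof}

\noindent{\bf Multiple bridge surfaces.}
We use two kinds of 3-dimensional handles. A \emph{plain} handle is disjoint from the knot. A \emph{marked} handle contains one arc of the knot: a diameter if the index is $0$ or $3$, the core if the index is $1$, and the cocore if the index is $2$. Handles are attached by embeddings of pairs. Thus the feet of a marked 1-handle are centered at punctures, while the attaching annulus of a marked 2-handle contains no puncture.

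A \emph{body} is a connected pair $C$ built as follows. Start with plain or marked 0-handles and a product $F\times[0,1]$ containing vertical arcs, where $F$ is a closed surface, possibly empty or disconnected. Then attach plain or marked 1-handles away from $F\times\{0\}$. Put $\del_-C=F\times\{0\}$ and $\del_+C=\del C\setminus\del_-C$.

A \emph{multiple bridge surface} for $K\subset M$ cuts $(M,K)$ into bodies $L_1,U_1,\dots,L_r,U_r$ such that:
\begin{enumerate}
\item $\del_+L_k=\del_+U_k$ for each $k$; these are the \emph{thick surfaces};
\item every other boundary component is common to $\del_-U_k$ and $\del_-L_l$ for some $k<l$; these are the \emph{thin surfaces}.
\end{enumerate}
In \cite{TT1,TT2} these objects are called v.p.-compressionbodies and oriented multiple v.p.-bridge surfaces; see \cite[Section 2]{TT2} for the description by handles.

For a closed surface $F$ transverse to $K$ put
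$$x(F)=-\tfrac12\chi(F),\qquad e(F)=x(F)+\tfrac12|F\cap K|.$$
Let $\mathcal H^+$ and $\mathcal H^-$ be the unions of the thick and of the thin surfaces. The \emph{type} $(h,b)$ of the multiple bridge surface is defined by
$$h-1=x(\mathcal H^+)-x(\mathcal H^-),\qquad h+b-1=e(\mathcal H^+)-e(\mathcal H^-).$$
In the language of \cite{TT2}, $2h-2$ is the net Euler characteristic and $h+b-1$ is the net extent.

\begin{thm}[Taylor--Tomova]\label{thm:TT}
Suppose a non-trivial ordinary knot $K$ has a multiple bridge surface of type $(h,b)$.
\begin{enumerate}
\item $K$ has one of type $(h',b')$, with $h'\le h$ and $h'+b'\le h+b$, in which no body is a product and every thin surface meets $E(K)$ in an essential surface.
\item The prime factors of $K$ have multiple bridge surfaces of types $(h_i,b_i)$ with $\sum h_i\le h$ and $\sum(h_i+b_i-1)\le h+b-1$.
\end{enumerate}
\end{thm}

\noindent Part (1) is the Main Theorem of \cite{TT1}, combined with the fact that thinning increases neither net Euler characteristic nor net extent \cite[Section 3]{TT2}. Part (2) is the Additivity Theorem of \cite{TT2}, applied with the bound $2h-2$ on net Euler characteristic.

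We also need the Handle Addition Lemma.

\begin{lem}[Jaco \cite{Ja}]\label{lem:jaco}
Let $V$ be a handlebody of genus at least two and $\alpha\subset\del V$ a simple closed curve with $\del V\setminus\alpha$ incompressible. Then attaching a 2-handle along $\alpha$ gives a manifold with incompressible boundary.
\end{lem}

\section{Marked handle decompositions}\label{sec:handles}

This section relates multiple bridge surfaces to $(h,b)$ positions and describes their behavior under connected sum.

\begin{dfn}\label{dfn:dec}
A \emph{(marked handle) decomposition} of $K\subset M$ is a construction of $(M,K)$ from the empty set by attaching plain or marked handles one at a time, with indices in any order. After each handle we add a collar in which $K$ is vertical. Its \emph{type} is
$$(h,b)=(n_1-n_0+1,\ m_0-m_1),$$
where $n_j$ counts all $j$-handles and $m_j$ counts the marked ones. The arcs of $K$ between marked handles are \emph{strands}. Each runs up from a handle of even index to a handle of odd index. A strand is \emph{inverted} if it runs from a 2-handle to a 1-handle.
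\end{dfn}

\noindent Note that $h\ge0$, and that $h+b-1$ is the number of plain 1-handles minus the number of plain 0-handles.

\begin{lem}\label{lem:equiv}
$K$ has a decomposition of type $(h,b)$ if and only if it has a multiple bridge surface of type $(h,b)$.
\end{lem}

\begin{proof}
Given $L_1,U_1,\dots,L_r,U_r$, attach their handles in this order, turning those of each $U_k$ upside down. Conversely, in a decomposition, each component of the region between two consecutive stages is a body or an upside down body. A thick surface parallel to its positive boundary cuts it into a copy of itself and a product, and this gives a multiple bridge surface. In both directions the types agree, as one sees by summing the changes in $x$ and in $e$ across the bodies $L_k$.
\end{proof}

The next lemma is the handle form of a known condition for amalgamating multiple bridge surfaces; see \cite{TT3}.

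\begin{lem}\label{lem:sort}
$K$ has a decomposition of type $(h,b)$ without inverted strands if and only if $b\ge0$ and $K$ has an $(h,b)$ position.
\end{lem}

\begin{proof}
Take an $(h,b)$ position. If $b\ge1$, build one handlebody from $b$ marked 0-handles and $h+b-1$ plain 1-handles, and build the other dually. If $b=0$, cover $K$ by a marked 0-handle and a marked 1-handle, and use plain handles elsewhere. No strand is inverted.

For the converse we sort the handles. Suppose an $i$-handle is immediately followed by a $j$-handle with $j<i$. If $j=0$ or $i=3$ they can be interchanged. Otherwise $(i,j)=(2,1)$. The 2-handle leaves two disks in the level surface. An isotopy of this surface fixing the punctures moves the feet of the 1-handle off these disks, unless a foot and a disk contain the same puncture. That would be an inverted strand. So the handles can be interchanged, and each strand still joins the same two handles.

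We may therefore assume that the indices are non-decreasing. The 0- and 1-handles form a handlebody $V$ of genus $h$, and the others form the complementary handlebody. If the marked handles on one side form a closed chain, then $K$ is a core of that side and $b=0$. Otherwise the marked handles in $V$ form $m_0-m_1=b$ open chains. Each chain is a ball with an unknotted arc, and $V$ is obtained from these balls by adding plain 0- and 1-handles. Hence the arcs of $K\cap V$ are simultaneously boundary parallel. The same holds on the other side.
\end{proof}

\begin{lem}\label{lem:sum}
Let $\D$ be a decomposition of $K$ of type $(h,b)$.
\begin{enumerate}
\item If $K'$ has a decomposition of type $(h',b')$, then $K\#K'$ has one of type $(h+h',b+b'-1)$.
\item If $K'$ has an $(h',b')$ position with $b'\ge1$, this decomposition can be chosen with no more inverted strands than $\D$. If moreover $b'\ge2$ and $\D$ has an inverted strand, it can be chosen with strictly fewer.
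\end{enumerate}
\end{lem}

\begin{proof}
(1) Introducing a cancelling pair of marked handles, of indices $0,1$ or $2,3$, does not change the type. So we may assume that $\D$ ends with a marked 3-handle and that the decomposition of $K'$ begins with a marked 0-handle. Delete these two handles and glue the resulting twice punctured spheres.

(2) Decompose $(M',K')$ as in the first paragraph of the proof of Lemma~\ref{lem:sort}. Choose a strand $\sigma'$, and reorder the handles so that it joins the first handle to the last. These two handles and a thin tube about $\sigma'$ form a ball $B'$ meeting $K'$ in an unknotted arc. The other handles build $M'\setminus\operatorname{int}B'$ as a cobordism, with vertical sides, between two once punctured disks.

Let $\sigma$ be a strand of $\D$, inverted if possible. In a collar crossed by $\sigma$, replace a vertical cylinder $D^2\times[0,1]$ about $\sigma$ by this cobordism. Since $K'$ has strands oriented in both directions, $\sigma'$ can be chosen so that the orientations match. The result is a decomposition of $K\#K'$ of the stated type. If $b'=1$, no marked handle has been added. If $b'\ge2$, then $\sigma$ has been replaced by strands that each have an end on a 0-handle or a 3-handle, and none of these is inverted.
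\end{proof}

\begin{dfn}\label{dfn:gbar}
For $b\in\Z$, let $\bar g_b(K)$ be the least $h$ such that $K$ has a decomposition of type $(h,b)$. We call $K$ \emph{stable} if $\bar g_b(K)=g_b(K)$ for all $b\in\Z$.
\end{dfn}

\noindent Apply Lemma~\ref{lem:sum}(1) to the $(0,2)$ and $(1,0)$ positions of the unknot in $S^3$. This shows that $\bar g_b(K)$ is defined for every $b$ and also satisfies \eqref{eq:lip}. With Lemma~\ref{lem:sort} we get $\bar g_b(K)\le g_b(K)$ for all $b\in\Z$.

\begin{pro}\label{pro:add}
For non-trivial ordinary knots $K_1,\dots,K_n$ and $b\in\Z$,
$$\bar g_b(\#_{i=1}^nK_i)=\min\Big\{\sum\bar g_{b_i}(K_i)\ :\ b_i\in\Z,\ \sum b_i=b+n-1\Big\}.$$
\end{pro}

\begin{proof}
It suffices to treat prime $K_i$, since that case can be applied to the prime factorizations of the sum and of each summand. Lemma~\ref{lem:sum}(1) gives ``$\le$''. Let $h$ be the left hand side, take $(h_i,b_i)$ from Theorem~\ref{thm:TT}(2), and put $k=\sum b_i-(b+n-1)$. Then $\sum h_i\le h$ and $\sum h_i+k\le h$. By \eqref{eq:lip} for $\bar g$, the tuple $(b_1-k,b_2,\dots,b_n)$ gives a sum of at most $\sum h_i+\max\{0,k\}\le h$.
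\end{proof}

One half of \eqref{eq:formula} needs no hypothesis (compare \cite{KR2,KR4}).

\begin{pro}\label{pro:upper}
For arbitrary knots, the left hand side of \eqref{eq:formula} is at most the right hand side.
\end{pro}

\begin{proof}
Arrange that $b_1\ge\dots\ge b_n\ge0$, and put $\beta_j=b_1+\dots+b_j-(j-1)$. For $j<n$ we have $\beta_j\ge1$. This is clear if $b_j\ge1$, and if $b_j=0$ then $\beta_j=b+n-j$. By induction, Lemmas~\ref{lem:sum}(2) and~\ref{lem:sort} give $\#_{i\le j}K_i$ a $(\sum_{i\le j}g_{b_i}(K_i),\beta_j)$ position. Finally $\beta_n=b$.
\end{proof}

\section{The low genus surface theorem}\label{sec:low}

We now show that a knot which is not stable has an essential meridional surface of low genus.

\begin{thm}[The Low Genus Surface Theorem]\label{thm:low}
Let $K\subset M$ be a non-trivial ordinary knot, let $b\in\Z$, and suppose that $h=\bar g_b(K)<g_b(K)$. Then $E(K)$ contains a connected essential meridional surface $S$ with $\chi(S)\ge2-2(h+b)$, such that either $S$ is planar or both of the following hold:
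\begin{enumerate}
\item $g(S)\le h-2$.
\item $g(S)\le h+b-1$, with strict inequality if $M$ contains no closed incompressible surface of positive genus.
\end{enumerate}
\end{thm}

If $b\ge0$ the hypothesis gives $h\le t(K)$, and we may use (1). If $b<0$ it gives $h+b\le t(K)$, and we may use (2). With Lemma~\ref{lem:ordinary} we obtain:

\begin{cor}\label{cor:stable}
In Theorem~\ref{thm:low}, $\chi(S)\ge2-2(t(K)+\max\{b,0\})$. If $S$ is not planar then $g(S)\le t(K)-1$, and $g(S)\le t(K)-2$ when $M$ contains no closed incompressible surface of positive genus. In particular, weakly m-small knots are stable.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Lemma~\ref{lem:equiv} we can apply Theorem~\ref{thm:TT}(1). Let $L_1,U_1,\dots,L_r,U_r$ be the resulting bodies and $(h',b')$ the type. If $g_{b'}(K)\le h'$, then \eqref{eq:lip} gives $g_b(K)\le h$. Hence $h'<g_{b'}(K)$. The conclusions for $(h',b')$ imply those for $(h,b)$, so we drop the primes.

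Build each body with as few handles as possible. By Lemma~\ref{lem:sort} the resulting decomposition has an inverted strand. It runs from some $U_p$ to some $L_q$ with $p<q$. Thus $K$ meets a thin surface, and both $U_p$ and $L_q$, regarded as bodies, contain marked 1-handles. Let $F$ have the least genus $\gamma$ among thin surfaces meeting $K$, and put $S=F\cap E(K)$. This is an essential meridional surface.

Let $F_j=\del(L_1\cup U_1\cup\dots\cup L_j\cup U_j)$. It is a union of thin surfaces, and each thin surface lies in some $F_j$. For $\phi\in\{x,e\}$ and a body $C$, put $\Delta\phi(C)=\phi(\del_+C)-\phi(\del_-C)$. We have $\phi(\mathcal H^+)-\phi(\mathcal H^-)=\sum_k\Delta\phi(L_k)$ and $\phi(F_j)=\sum_{k\le j}(\Delta\phi(L_k)-\Delta\phi(U_k))$. Therefore, for every $j$,
\begin{align}
h-1&=x(F_j)+\sum_{k\le j}\Delta x(U_k)+\sum_{k>j}\Delta x(L_k),\label{eq:x}\\
h+b-1&=e(F_j)+\sum_{k\le j}\Delta e(U_k)+\sum_{k>j}\Delta e(L_k).\label{eq:e}
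\end{align}
Here $\Delta x(C)$ is the number of 1-handles of $C$ minus the number of 0-handles, and $\Delta e(C)$ is the same count for plain handles only.

\begin{clm}[{cf.\ \cite[Lemma 4.2]{TT2}}]\label{clm:e}
Every thin surface has $e\ge0$, and every body $C$ has $\Delta e(C)\ge0$. If $\del_-C\ne\emptyset$ and $\Delta e(C)=0$, then $C$ has no plain handles.
\end{clm}

\begin{proof}
A connected surface with $e<0$ is a sphere with at most one puncture. Since $K$ is ordinary, no thin surface is of this kind. A plain 0-handle joined to another 0-handle, or to $\del_-C\times[0,1]$, could be cancelled. So a body with a plain 0-handle is a handlebody disjoint from $K$. This proves the claim unless $C$ is a ball disjoint from $K$. In that case the body on the other side of $\del C$ has $\Delta e\le-1$, so it is such a ball too, and $K$ is empty.
\end{proof}

Choose $j$ with $F\subset F_j$. By \eqref{eq:e} and Claim~\ref{clm:e}, $e(F)\le h+b-1$. Since $\chi(S)=-2e(F)$, this is the bound on $\chi(S)$. Since $e(F)\ge\gamma-\frac12$, it also gives $\gamma\le h+b-1$. If $\gamma=0$ we are done. Assume from now on that $\gamma\ge1$, so that no thin surface is a sphere.

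\begin{clm}\label{clm:x}
Every marked 1-handle of a body $C$ has both feet on $\del_-C\times[0,1]$, and the number of such handles is at most $\Delta x(C)$.
\end{clm}

\begin{proof}
As $K\not\subset C$, a marked 1-handle with a foot on a marked 0-handle would cancel it. This gives the first statement. If $\del_-C\ne\emptyset$, connectedness then requires at least as many plain 1-handles as there are 0-handles, which gives the second. If $\del_-C=\emptyset$, there are no marked 1-handles and we need only see that $\del_+C$ is not a sphere. If it were, the negative boundary of the body on its other side would consist of spheres, and hence be empty. There would then be no thin surfaces at all.
\end{proof}

The inverted strand crosses $F_p$, so $x(F_p)\ge\gamma-1$. By Claim~\ref{clm:x}, all terms of \eqref{eq:x} are non-negative and $\Delta x(U_p),\Delta x(L_q)\ge1$. Using \eqref{eq:x} at the level $F_p$ we get $h-1\ge\gamma+1$. This is conclusion (1).

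It remains to prove the strict inequality in (2). Suppose that $M$ contains no closed incompressible surface of positive genus and that $\gamma=h+b-1$. Then every closed surface in $M$ separates, so a thin surface meeting $K$ has at least two punctures and $e\ge\gamma$. By \eqref{eq:e}, every $F_k$ has at most one component meeting $K$. Moreover $F$ has exactly two punctures, $\Delta e(U_k)=0$ for $k\le j$, and $\Delta e(L_k)=0$ for $k>j$.

Let $F\subset\del_-L_l$, so that $l>j$, and let $W$ be the side of $F$ containing $L_l$. By Claims~\ref{clm:e} and~\ref{clm:x}, $L_l$ consists of $\del_-L_l\times[0,1]$ and marked 1-handles. As $L_l$ is connected, every component of $\del_-L_l$ meets $K$. These components lie in $F_{l-1}$, so $\del_-L_l=F$. Since $L_l$ is not a product, it has exactly one marked 1-handle, joining the two punctures of $F$. Hence $K\cap W\subset L_l$.

If $\del_-U_l$ were non-empty, it would meet some $L_k\subset W$ with $k>l$. That body misses $K$ and has $\Delta e=0$, so it would be a product by Claim~\ref{clm:e}. Therefore $U_l$ is a handlebody, and $W$ is obtained from it by attaching a 2-handle with cocore $K\cap W$. The complement of the attaching curve in $\del U_l$ is parallel to $S$, and so is incompressible. By Lemma~\ref{lem:jaco}, $F$ is incompressible in $W$. The same argument, upside down, applies to the other side of $F$. Thus $F$ is incompressible in $M$, a contradiction.

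This proves Theorem~\ref{thm:low}.
\end{proof}

\section{Numerical bounds}\label{sec:bounds}

\begin{thm}\label{thm:dichotomy}
Let $K_1,\dots,K_n$ be non-trivial ordinary knots and let $b\ge0$. Then one of the following holds:
\begin{enumerate}
\item Formula \eqref{eq:formula} holds.
\item $\bar g_c(K_i)<g_c(K_i)$ for some $i$ and some $c\le b+n-1$. In particular $K_i$ is not stable, and $X_i$ contains a surface $S$ as in Corollary~\ref{cor:stable} with $\chi(S)\ge4-2(t(K_i)+n+b)$.
\end{enumerate}
\end{thm}

\begin{proof}
Among the tuples attaining the minimum in Proposition~\ref{pro:add}, choose one with $\sum|b_i|$ least.

{\bf Case 1. Some $b_i$ is negative.} Then some $b_j$ is positive. Replacing $b_i,b_j$ by $b_i+1,b_j-1$ lowers $\sum|b_i|$, so it must raise the sum of the genera. By \eqref{eq:lip} for $\bar g$, the $j$th term rises by at most one and the $i$th term does not rise. Hence the $i$th term is unchanged, and
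$$\bar g_{b_i}(K_i)=\bar g_{b_i+1}(K_i)\le g_{b_i+1}(K_i)=g_{b_i}(K_i)-1.$$
This is conclusion (2).

{\bf Case 2. No $b_i$ is negative.} Then every $b_i\le b+n-1$. If (2) fails, then
$$g_b(\#K_i)\ge\bar g_b(\#K_i)=\sum\bar g_{b_i}(K_i)=\sum g_{b_i}(K_i).$$
With Proposition~\ref{pro:upper} this gives (1).
\end{proof}

Taylor and Tomova \cite[Theorem 7.6]{TT2} bound $t(\#K_i)$ below by a sum in which an m-small factor contributes $t(K_i)$ and any other prime factor contributes $1$. In $S^3$ this can now be sharpened.

\begin{cor}\label{cor:lower}
For prime knots $K_1,\dots,K_n\subset S^3$,
$$t(\#_{i=1}^nK_i)\ge\sum_{i=1}^n\min\{t(K_i),\ \gamma(K_i)+1\}.$$
\end{cor}

\begin{proof}
Proposition~\ref{pro:add} with $b=0$ gives integers $b_i$ with $t(\#K_i)\ge\sum e_i$, where $e_i=\bar g_{b_i}(K_i)+b_i-1$. If $\bar g_{b_i}(K_i)=g_{b_i}(K_i)$, then $e_i\ge t(K_i)$. Otherwise take $S\subset X_i$ from Theorem~\ref{thm:low}. If $S$ is not planar, then $e_i\ge g(S)+1\ge\gamma(K_i)+1$. If $S$ is planar, then $\chi(S)\le-2$ because $K_i$ is prime, and so $e_i\ge1=\gamma(K_i)+1$.
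\end{proof}

The next result expresses $\bar g_b$, and hence net extent, in classical terms. Write $mT$ for the connected sum of $m$ copies of $T$.

\begin{thm}\label{thm:trefoil}
Let $K$ be a non-trivial ordinary knot and let $b\in\Z$. Then $g_{b+m}(K\#mT)=\bar g_b(K)$ for all sufficiently large $m$.
\end{thm}

\begin{proof}
The trefoil is m-small, hence stable, so $\bar g_c(T)=g_c(T)=\max\{0,2-c\}$. By Proposition~\ref{pro:add} and \eqref{eq:lip} for $\bar g$,
$$\bar g_{b+1}(K\#T)=\min_{c\in\Z}\big(\bar g_c(K)+\max\{0,c-b\}\big)=\bar g_b(K).$$
By induction, $g_{b+m}(K\#mT)\ge\bar g_{b+m}(K\#mT)=\bar g_b(K)$ for every $m$.

Now take a decomposition of $K$ of type $(\bar g_b(K),b)$, and let $m$ be at least its number of inverted strands. Apply Lemma~\ref{lem:sum}(2) $m$ times with the $(0,2)$ position of $T$. This gives a decomposition of $K\#mT$ of type $(\bar g_b(K),b+m)$ without inverted strands. Lemma~\ref{lem:sort} gives the reverse inequality.
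\end{proof}

\section{The complementary decomposition theorem}\label{sec:compl}

In this section nothing is assumed about meridional surfaces. The analysis of annuli in the proof follows Scharlemann and Schultens \cite{SS1,SS2}; see also Schirmer \cite{Sc}.

\begin{dfn}\label{dfn:compl}
Let $\D_1$ and $\D_2$ be decompositions of $K_1$ and $K_2$ with equally many marked handles. Match their marked handles in order of attachment. We call $\D_1$ and $\D_2$ \emph{complementary} if:
\begin{enumerate}
\item the matching reverses the cyclic order along the knots,
\item both handles of the first pair have index $0$, and
\item every other pair has indices $\{0,2\}$ or $\{1,3\}$.
\end{enumerate}
If the types are $(h_1,b_1)$ and $(h_2,b_2)$, the \emph{total genus} is $h_1+h_2$.
\end{dfn}

\begin{thm}[The Complementary Decomposition Theorem]\label{thm:compl}
For any knots $K_1$ and $K_2$, the total genus of complementary decompositions is at least $g(E(K_1\#K_2))$. If the knots are non-trivial and ordinary, equality is attained.
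\end{thm}

Adding the summands one at a time gives:

\begin{cor}\label{cor:compl}
Let $K_1,\dots,K_n$ be non-trivial ordinary knots. Then $g(X)<\sum g(X_i)$ if and only if, for some $1\le j<n$, the knots $\#_{i\le j}K_i$ and $K_{j+1}$ have complementary decompositions of total genus less than $g(E(\#_{i\le j}K_i))+g(X_{j+1})$.
\end{cor}

\begin{rmkk}
By Lemma~\ref{lem:sort}, complementary decompositions with two marked handles each amount to an $(h,1)$ position of one knot and an $(h',0)$ position of the other. Such a pair can have total genus less than $g(X_1)+g(X_2)$ exactly when one of the knots admits a primitive meridian.
\end{rmkk}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
Write $X=X_1\cup_AX_2$, where $A$ is the decomposing annulus. Suppose a submanifold of $X$ has frontier $F$ meeting $A$ in core curves. A \emph{birth} adds a collar $F\times[0,1]$ in which $A$ is vertical except for one annulus parallel into $F\times\{1\}$. A \emph{death} is a birth turned upside down.

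Cut a birth along $A$. On one side a new solid torus appears, which is a marked 0-handle with its arc drilled out. On the other side the collar acquires a groove along a curve, which is the result of attaching a marked 2-handle and drilling out its arc. So births correspond to pairs of indices $\{0,2\}$, and deaths to pairs of indices $\{1,3\}$. Similarly, $A$ cuts a collar of $\del X$ into two drilled marked 0-handles.

Consider constructions of $X$ from a collar of $\del X$ by births, deaths, and handles disjoint from $A$. Cutting such a construction along $A$ and filling in the knots gives complementary decompositions. Condition (1) records the order of the births and deaths along a spanning arc of $A$. Conversely, given complementary decompositions, move the first marked handles to the start and attach matched handles simultaneously. Drilling out the knots and gluing gives such a construction.

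If each $\D_i$ has $2k$ marked handles, then together they have $k+1$ marked 0-handles and $k$ marked 1-handles. So $b_1+b_2=1$. The number $u$ of 1-handles minus 0-handles in the construction of $X$ is therefore
$$u=(h_1+b_1-1)+(h_2+b_2-1)=h_1+h_2-1.$$
Births and deaths only add collars, so $X$ has a Heegaard splitting of genus $u+1=h_1+h_2$. This proves the first statement.

For the second we need a construction with $u=g(X)-1$. Now $X$ is irreducible and $A$ is essential. Take a Scharlemann--Thompson untelescoping \cite{ST} of a minimal genus splitting of $X$ into compression bodies $L_1,U_1,\dots,L_r,U_r$, with $\del X$ in the negative boundary of some $L_k$. Then $\sum\Delta x(L_k)=g(X)-1$. The thin surfaces are incompressible and the thick ones strongly irreducible, so all of them can be isotoped to meet $A$ in core curves \cite{SS1}. Minimize the number of these curves. An incompressible annulus in a compression body $C$ with boundary in $\del_-C$ is parallel into $\del_-C$. Hence, by minimality and because $A$ is essential, every component of $A\cap C$ meets $\del_+C$, for each of our compression bodies $C$.

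\begin{clm}\label{clm:birth}
Let $\mathcal A$ be a disjoint union of incompressible annuli in a compression body $C$, each meeting $\del_+C$. Then $(C,\mathcal A)$ is obtained from $\del_-C\times[0,1]$, with vertical annuli, by births and by 0- and 1-handles disjoint from $\mathcal A$.
\end{clm}

\begin{proof}
Induct on $(g(\del_+C),|\mathcal A|)$. If some component is parallel into $\del_+C$, an innermost one arises from a final birth and can be deleted. Assume none is. If $C$ is a ball then $\mathcal A$ is empty, and if $C$ is a product then $\mathcal A$ is vertical \cite[Section 3]{Wa}. Otherwise take a meridian disk meeting $\mathcal A$ minimally. If it meets $\mathcal A$, an outermost subdisk boundary compresses a component of $\mathcal A$ to a meridian disk disjoint from $\mathcal A$. In either case some meridian disk misses $\mathcal A$. Cut along it and apply the inductive hypothesis.
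\end{proof}

Apply Claim~\ref{clm:birth} to each $L_k$, and upside down to each $U_k$. This gives a construction of $X$ with $u=\sum\Delta x(L_k)=g(X)-1$, as required.
\end{proof}

\section{Morimoto's Conjecture for weakly m-small knots}\label{sec:morimoto}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ordinary} and Corollary~\ref{cor:stable}, the $K_i$ are non-trivial, ordinary and stable. We use nothing else about them. By Theorem~\ref{thm:dichotomy}, formula \eqref{eq:formula} holds for the $K_i$ and for every subcollection. Write $K_I=\#_{i\in I}K_i$.

Assume (i). By \eqref{eq:formula} with $b=0$, we have $g_{b_i}(K_i)<g_0(K_i)$ for some $i$ and some $b_i\le n-1$. Then $g_{n-1}(K_i)\le t(K_i)$, which gives (iii).

Assume (iii). Let $c\ge1$ be least such that $g_c(K_i)<g_0(K_i)$ for some $i$. Then $c\le n-1$. Choose a set $I$ of $c$ indices that contains this $i$. By \eqref{eq:formula} and the minimality of $c$, we have $g_0(K_I)=\sum_{j\in I}g_0(K_j)$. On the other hand,
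$$g_1(K_I)\le g_c(K_i)+\sum_{j\in I\setminus\{i\}}g_0(K_j)<g_0(K_I).$$
So $K_I$ admits a primitive meridian, which is (ii).

Assume (ii), and let $J$ be the complement of $I$. By Proposition~\ref{pro:upper},
$$g(X)\le g_1(K_I)+g_0(K_J)<g_0(K_I)+g_0(K_J)\le\sum g(X_i).$$
This is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
By the preceding proof it is enough to show that each $K_i$ is stable. Fix $b\in\Z$ and let $m$ be large. By Theorem~\ref{thm:trefoil} and the hypothesis, there are $c,c_1,\dots,c_m\ge0$ with sum $b+2m$ such that
$$\bar g_b(K_i)=g_{b+m}(K_i\#mT)=g_c(K_i)+\sum_{j=1}^m\max\{0,2-c_j\}.$$
The last sum is at least $\max\{0,c-b\}$. By \eqref{eq:lip}, $\bar g_b(K_i)\ge g_b(K_i)$.
\end{proof}

The growth rate $\operatorname{gr}_t(K)$ of \cite{KR2} is the limit superior of $(t(nK)-nt(K))/(n-1)$. Its computation for m-small knots \cite{KR4} extends as follows.

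\begin{cor}\label{cor:growth}
If $K$ is weakly m-small, and in particular if it is any tunnel number one knot in $S^3$, then
$$\operatorname{gr}_t(K)=1-\max_{b\ge1}\frac{g_0(K)-g_b(K)}{b}.$$
\end{cor}

\begin{proof}
The numerators are bounded, so the maximum $\rho$ is attained, say at $b=c$. By \eqref{eq:formula}, the number $ng_0(K)-g_0(nK)$ lies between $\rho c\lfloor(n-1)/c\rfloor$ and $\rho(n-1)$. It equals $(n-1)-(t(nK)-nt(K))$.
\end{proof}

\section{Sharpness of the genus bound}\label{sec:sharp}

We finish by proving Theorem~\ref{thm:sharp}. The knots are modeled on the free tangle decompositions of \cite{M2}. The main work is to exclude meridional surfaces of low genus with any number of boundary components.

Fix $t\ge2$ and a handlebody $V$ of genus $t$. There is a homeomorphism $\psi$ of $\del V$ such that the Hempel distance of the splitting obtained by gluing two copies of $V$ by $\psi^k$ tends to infinity with $k$ \cite{He,AS}. Take $k$ large and such that $\psi^k$ acts trivially on $H_1(\del V;\Z_2)$. We obtain a Heegaard splitting $V\cup V^*$ of distance $d\ge2t$, and a non-separating curve $\alpha\subset\del V$ that bounds a disk in $V^*$ and is zero in $H_1(V;\Z_2)$.

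Let $N$ be $V$ with a 2-handle attached along $\alpha$. Let $M$ be the double of $N$, and let $K\subset M$ be the double of the cocore. Then $X=E(K)$ is the double of $V$ along $F=\operatorname{cl}(\del V\setminus A)$, where $A$ is an annular neighborhood of $\alpha$, and $\alpha$ is a meridian of $K$. Since $d\ge2$, the surface $F$ is incompressible. So $X$ is irreducible, and $F$ is an essential meridional surface of genus $t-1$.

Call a curve in $\del V$ \emph{special} if it is null-homotopic in $V^*$. We will use the following observation:
\begin{itemize}
\item[$(*)$] No connected planar subsurface of $\del V$ has exactly one non-special boundary component.
\end{itemize}
For a connected surface $P$ properly embedded in $V$, let $\kappa(P)$ be $2g(P)$ plus the number of non-special components of $\del P$. The next lemma refines Hartshorn's argument \cite{Ha} so that special curves are not counted.

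\begin{lem}\label{lem:kappa}
Let $P\subset V$ be a connected essential surface with $\del P\ne\emptyset$ and $\del P\cap\alpha=\emptyset$. Then $\kappa(P)\ge d$.
\end{lem}

\begin{proof}
Recall that a connected essential surface $R\subset V$ with non-empty boundary, other than a disk, is boundary compressible. The resulting surface is incompressible and has an essential component. We claim that it has an essential component $R'$ with $\kappa(R')\le\max\{\kappa(R),1\}$.

The compression merges two boundary curves into one, or splits one into two. Up to isotopy the three curves involved bound a pair of pants, so by $(*)$, if two of them are special then so is the third.

{\bf Case 1. Two curves merge.} The surface stays connected, its genus is unchanged, and the number of non-special curves does not grow.

{\bf Case 2. A curve splits and the surface stays connected.} The genus drops by one, and at most two non-special curves appear.

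{\bf Case 3. A curve $c$ splits into $c'$ and $c''$, which lie on distinct components $R'$ and $R''$.} Say $R'$ is essential. If $\kappa(R')>\kappa(R)$, then $c$ is special, $c'$ is not, $R''$ is planar, and all components of $\del R''\setminus c''$ are special. The curve $c''$ is then non-special. So $\kappa(R'')=1$, and $R''$ is not boundary parallel by $(*)$. We take $R''$ in place of $R'$. This proves the claim.

Iterating gives essential surfaces $P=P_0,P_1,\dots,P_l$, with $P_l$ a meridian disk of $V$ and $\kappa(P_j)\le\max\{\kappa(P),1\}$ for all $j$. The Euler characteristic increases at each step, and consecutive boundaries can be isotoped to be disjoint. All boundary curves are essential in $\del V$, so the special ones bound meridian disks of $V^*$.

Let $j$ be the first index for which $\del P_j$ has no special component. It exists because $d>0$. Then $\del P_j$ is disjoint from a meridian of $V^*$, namely $\alpha$ if $j=0$ and a component of $\del P_{j-1}$ otherwise. Also $l-j\le1-\chi(P_j)=\kappa(P_j)-1$. Hence $d\le1+(l-j)\le\max\{\kappa(P),1\}$. Since $d\ge2$, the lemma follows.
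\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first compute $\gamma(K)$.

\begin{clm}\label{clm:gamma}
$\gamma(K)=t-1$.
\end{clm}

\begin{proof}
Suppose there is a connected essential meridional surface $S$ of genus less than $t-1$. Among all such surfaces with $\del S\cap\del F=\emptyset$, choose one with $|S\cap F|$ least. The curves of $S\cap F$ are then non-contractible in both surfaces, and $F$ cuts $S$ into pieces that are incompressible in the two copies of $V$.

Suppose a piece $P$, say in $V$, is parallel to $Q\subset\del V$. Pieces inside the product region are also parallel into $Q$ \cite[Proposition 3.1]{Wa}, so we may assume there are none. If $\del P$ misses $F$, then $S=P$ is parallel into $A$ or has the genus of $F$. Both are impossible, so $\del P$ meets $F$. If $A\not\subset Q$, then $Q$ differs from $Q\cap F$ only by collars. Pushing $P$ across $F$ then reduces $|S\cap F|$, a contradiction.

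So $A\subset Q$. Surger $S$ along the vertical annulus over $\alpha$ in the product region. We get a meridional surface $S'$ whose components have genus at most $g(S)$. They are incompressible, since they are homotopic to the pieces of $S$ cut along a non-contractible curve. If they were all boundary parallel annuli, then $S$ could be isotoped into a collar of $\del X$ and would be boundary parallel. So some component of $S'$ is essential. But the surgered $P$ is parallel into $F$ and can be pushed across it. This again contradicts the choice of $S$.

Thus every piece $P$ is essential, and Lemma~\ref{lem:kappa} applies to it. Its boundary curves on $\del X$ are parallel to $\alpha$, and so are special. Capping off $\del S$ and computing Euler characteristic, we find
$$2g(S)-2=\sum_P\big(2g(P)-2+|\del P\cap F|\big)\ge\sum_P(\kappa(P)-2)\ge d-2.$$
Hence $g(S)\ge t$, a contradiction.
\end{proof}

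Decompose $(M,K)$ into the plain handles of $V$, a marked 2-handle, its mirror image (a marked 1-handle), and the plain handles of the mirror image of $V$. The type is $(t+1,-1)$. Introduce a cancelling pair of marked handles of indices $0,1$ in one strand, and attach the new 0-handle first. The marked handles now have indices $0,2,1,1$ in order of attachment, and $0,1,2,1$ along $K$.

If a knot $K'$ has an $(h',2)$ position, it has a decomposition whose marked handles have indices $0,0,3,3$ in order of attachment, and $0,3,0,3$ along $K'$. For one of the two orderings of its 3-handles, this decomposition is complementary to that of $K$. By Theorem~\ref{thm:compl},
\begin{equation}\label{eq:sharp}
g(E(K\#K'))\le t+1+h'.
\end{equation}
Taking $K'$ to be the unknot and $h'=0$ gives $g_0(K)\le t+1$.

With $\Z_2$ coefficients, $H_1(N)$ has dimension $t$, and the image of $H_1(\del N)$ in it has dimension $g(\del N)=t-1$. By Mayer--Vietoris, $H_1(M)$ has dimension $2t-(t-1)=t+1$. So every Heegaard splitting of $M$ has genus at least $t+1$, and $g_0(K)=g_1(K)=t+1$. Thus $t(K)=t$, and $K$ does not admit a primitive meridian.

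Finally, let $K'$ be one of the knots of Morimoto, Sakuma and Yokota \cite{MSY}. It has tunnel number one and does not admit a primitive meridian. It satisfies $g(E(3K'))<6$ by \cite[Remarks 1.5(1)]{KR1}, so it has a $(1,2)$ position by Corollary~\ref{cor:t1}. By \eqref{eq:sharp},
$$g(E(K\#K'))\le t+2<t+3=g(E(K))+g(E(K')).$$
This proves Theorem~\ref{thm:sharp}.
\end{proof}

\end{document}
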